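\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Geom}{\mathrm{Geom}}

\title{The Busemann Process in Strict-Weak First Passage Percolation
from a Minimum over a Quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of McKeown's description of the Busemann
process in strict-weak first passage percolation with Bernoulli-exponential,
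Bernoulli-geometric or Bernoulli weights. One identity, a minimum over a
quadrant, relates the Busemann functions of the weights to those of the reverse
weights. It yields the multi-line distributions along horizontal, antidiagonal
and vertical lines simultaneously. Their invariance under the three update maps
is then a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}

Directed first passage percolation assigns to vertices $x\le y$ of $\Z^2$ the
least weight $L(x,y)$ of an up-right path between them. Since the work of Newman
\cite{New}, the long geodesics of such models have been studied through
\emph{Busemann functions}. In their south-west form these are the limits
\begin{equation}\label{eq:Buse}
  B^\xi(x,y)=\lim_{v\to-\xi\cdot\infty}\bigl(L(v,y)-L(v,x)\bigr),
\end{equation}
taken as $|v|\to\infty$ with $v/|v|\to-\xi$.

Their joint law in several directions is known in a few solvable models. Fan and
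Sepp\"al\"ainen \cite{FS} found it for exponential last passage percolation,
using the multi-line construction of Ferrari and Martin \cite{FM06,FM07}, and
the inverse-gamma polymer is treated in \cite{BFS}. McKeown \cite{McK} found it
for the integrable cases of \emph{strict-weak} first passage percolation, along
horizontal, antidiagonal and vertical lines.

The proof in \cite{McK} has three parts. The limits \eqref{eq:Buse} come from a
shape theorem and the theory of generalised Busemann functions. A contraction
argument shows that the update map of each line has at most one ergodic fixed
point with given means. Finally, the multi-line distributions are shown to be
fixed points. For the horizontal map this is a theorem of Martin and Prabhakar
\cite{MP}. The other two maps each require an intertwining identity, and the
vertical one is proved through a series of truncation lemmas and a two-sided
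induction.

We prove both the description of the Busemann process and the fixed point
theorem from one formula. Write $B^\xi_W(x)=B^\xi(0,x)$ for the Busemann
function of the weights $W$. For $\xi$ outside the flat cone of the model, this
function comes with an i.i.d.\ field of \emph{reverse weights} $W^*$. If $\zeta$
is a steeper direction, also outside the cone, then
\begin{equation}\label{eq:Main}
  B^\zeta_W(x)=B^\xi_W(x)
  +\min_{y\preceq x}\bigl(B^\zeta_{W^*}(y)-B^\xi_W(y)\bigr)+\text{constant},
\end{equation}
where $y$ ranges over the quadrant north-west of $x$. The minimum is attained on
each of the horizontal, antidiagonal and vertical half-lines ending at $x$, and a
running minimum along a line is a queue. The theorem for $n$ directions
therefore follows from the theorem for $n-1$ directions, applied to $W^*$. This
also explains why one queueing map serves all three lines, a feature remarked on
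in \cite{McK}.

We need no contraction, truncation, iterated intertwining identity or shape
theorem. We prove the existence of the limits and the required Burke property as
well. The only outside tools are Kolmogorov's extension theorem, Chernoff's
bound and the Borel--Cantelli lemma.

Several ideas are borrowed. The single-direction laws are due to Martin
\cite{Mar}, and we propagate them by the corner flipping of \cite{BCS}.
Squeezing Busemann limits between stationary solutions is the method of
\cite{GRS,Sep}, and their uniqueness is an instance of the one force--one
solution principle (see \cite{BCK}). Driving each line by the reverse weights of
the previous one goes back to \cite{FM06,FM07}. On two adjacent lines,
\eqref{eq:Main} reduces to an intertwining identity of the kind in
\cite{MP,FS,McK}. It is also a min-plus analogue of the Darboux transformation,
which appears for the stochastic heat equation in \cite{OW}. In other models,
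the joint law has been approached through permutation invariance \cite{BEMSS}
and through multi-path Busemann functions \cite{DV}; the latter work also gives
a pathwise meaning to the independent lines. What we believe to be new is the
quadrant form of the identity and its proof, in Lemma~\ref{lem:Quadrant}.

\section{Definitions and main results}

\subsection{The model}

Let $W=(W(x))_{x\in\Z^2}$ be i.i.d.\ with law $\lambda$. The edge $(x-e_1,x)$
has weight $W(x)$, and vertical edges have weight zero. We write $x\le y$ for
the coordinatewise order, and $x\preceq y$ when $x_1\le y_1$ and $x_2\ge y_2$.
The norm $|\cdot|$ is the $\ell^1$ norm. Directions belong to
$\mathscr U=\{(t,1-t):0<t<1\}$ and are ordered by $t$.

The law $\lambda$ is one of
\[
  \Ber(p)\Exp(\alpha)\quad(0<p\le1,\ \alpha>0),\qquad
  \Ber(p)\Geom_+(\alpha)\quad(0<p<1,\ 0<\alpha\le1),
\]
each denoting a product of two independent variables. Bernoulli weights are the
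second family with $\alpha=1$. These ranges express the standing assumption of
\cite{McK} that the weights are non-constant and have $0$ in their
support.\footnote{A $\Geom_+(\alpha)$ weight is $1$ plus a
$\Ber(1-\alpha)\Geom_+(\alpha)$ weight. This shift only adds $y_1-x_1$ to
$L(x,y)$.}

To treat the families together, set $(\K,w)=(\R_{\ge0},e^{-\alpha})$ in the first
case and $(\K,w)=(\Z_{\ge0},1-\alpha)$ in the second. Let $G(\beta,z)$ be the law
on $\K$ which gives mass $\beta z^t$ to $(t,\infty)$ for each $t\in\K$, where
$0^0=1$. Then $\lambda=G(p,w)$.

\subsubsection{The store model and the update maps}

A store with non-negative inputs $I=(I_k)_{k\in\Z}$ and services
$S=(S_k)_{k\in\Z}$ has output
\[
  H(I,S)_k=(I_k+X_k)\wedge S_k,\qquad
  X_k=\sup_{l\le k}\sum_{j=l}^{k-1}(I_j-S_j)\in[0,\infty].
\]
Write $I_k=\eta_{k+1}-\eta_k$ and $S_k=\theta_{k+1}-\theta_k$. When the $X_k$
are finite, $H(I,S)$ is the sequence of increments $\eta'_{k+1}-\eta'_k$ of
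\begin{equation}\label{eq:H}
  \eta'_k=\theta_k+\inf_{l\le k}(\eta_l-\theta_l),
\end{equation}
because $X_k=\eta_k-\eta'_k$ and $\eta'_{k+1}=(\eta'_k+S_k)\wedge\eta_{k+1}$.
This is the horizontal update. The antidiagonal and vertical updates $A(I,S)$
and $V(I,S)$ are the sequences of increments of, respectively,
\begin{equation}\label{eq:AV}
  \eta'_k=(\eta_k+S_k)\wedge\eta_{k+1}
  \qquad\text{and}\qquad
  \eta'_k=\inf_{l\ge k}(\eta_l+S_l).
\end{equation}
The three lines have steps $e_H=e_1$, $e_A=e_1-e_2$ and $e_V=-e_2$. For
$g:\Z^2\to\R$ and $U\in\{H,A,V\}$, put
\[
  \nabla_Ug=\bigl(g((k+1)e_U)-g(ke_U)\bigr)_{k\in\Z}.
\]

\subsection{Exact distributions}

For $z\in(0,1)$ and $\omega\sim\lambda$, let
\[
  r=\E[z^\omega\mid\omega>0],\qquad M=\E[z^\omega]=1-p+pr.
\]
In the two families $r=\alpha/(\alpha-\log z)$ and $r=\alpha z/(1-wz)$. So
$z\mapsto r$ is a bijection of $(0,1)$, and we use $r$ as the parameter. Define
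\begin{equation}\label{eq:Laws}
  \lambda_H^r=G(pr/M,wz),\qquad
  \lambda_V^r=G(r,z),\qquad
  \lambda_A^r=G(r/M,z),
\end{equation}
and let each $\lambda_U^0$ be the point mass at zero. The means of these laws are
\[
  m_H(r)=\frac{p\,q(r)}{1-p+pr},\qquad
  m_V(r)=\frac{q(r)}{1-r},\qquad m_A=m_H+m_V,
\]
where $q(r)=r^2/\alpha$ in the first family and $q(r)=r+wr^2/\alpha$ in the
second. On $(0,1)$,
\begin{equation}\label{eq:Derivs}
  m_H'=\frac{p(1-p)q'+p^2(rq'-q)}{(1-p+pr)^2}>0,\qquad
  m_V'=\frac{(1-r)q'+q}{(1-r)^2}>0.
\end{equation}
Hence $m_U$ is an increasing bijection from $[0,1)$ onto $[0,\E\omega)$ if
$U=H$, and onto $[0,\infty)$ otherwise. When $\rho_1=m_U(r)$, we write
$\nu_U^{\rho_1}$ for the law of an i.i.d.\ sequence with marginal $\lambda_U^r$.

Given a vector of means $\rho=(\rho_1,\dots,\rho_n)$, take independent sequences
$I^j\sim\nu_U^{\rho_j}$. Let $J^j=H^{(j)}(I^j,\dots,I^1)$, where
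\begin{equation}\label{eq:Tandem}
  H^{(1)}(I^1)=I^1,\qquad
  H^{(j)}(I^j,\dots,I^1)=H\bigl(H^{(j-1)}(I^j,\dots,I^2),I^1\bigr).
\end{equation}
The \emph{multi-line distribution} $\mu_U^\rho$ is the law of $(J^1,\dots,J^n)$.
The following are the theorems of \cite[Sections 2.3 and 4.1]{McK}.

\begin{theorem}\label{thm:Buse}
For each $\xi\in\mathscr U$, almost surely the limits \eqref{eq:Buse} exist for
all $x,y\in\Z^2$. Let $U\in\{H,A,V\}$, let $\xi_1>\dots>\xi_n$ be directions,
and put $\rho_j=\E B^{\xi_j}(0,e_U)$. Then
\[
  \bigl(B^{\xi_1}(ke_U,(k+1)e_U),\dots,B^{\xi_n}(ke_U,(k+1)e_U)\bigr)_{k\in\Z}
  \sim\mu_U^\rho.
\]
\end{theorem}

\begin{theorem}\label{thm:Fixed}
Let $U\in\{H,A,V\}$ and $\rho_1>\dots>\rho_n>0$, with $\rho_1<\E\omega$ if
$U=H$. Let $(J^1,\dots,J^n)\sim\mu_U^\rho$, and let $S$ be an independent
i.i.d.\ sequence with marginal $\lambda$. Then:
\begin{enumerate}
  \item $J^j\sim\nu_U^{\rho_j}$ for each $j$;
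  \item $J^1\ge\dots\ge J^n$ entrywise;
  \item $(U(J^1,S),\dots,U(J^n,S))\sim\mu_U^\rho$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:Buse} includes the directions in the flat cone, for which
$\rho_j=0$. We do not revisit the results of \cite{McK} on general weights, or
its applications to highways and convoys.

\begin{remark}
The sign in \eqref{eq:Buse} is the one which makes the increments non-negative,
and \eqref{eq:AV} is the passage time form of the maps in
\cite[Section 3.1]{McK}. Two further points matter when comparing statements.

First, $\lambda_A^r$ is the convolution of $\lambda_H^r$ and $\lambda_V^r$, as
\cite[Section 4.1]{McK} requires. The laws \eqref{eq:Laws} agree with Table~1
there, except for the two discrete entries of its last column, whose Bernoulli
parameters are not those of this convolution.

Second, \eqref{eq:Tandem} is the construction used in the proof in
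\cite[Section 4.3]{McK}. Section~2.3 of that paper writes $J^j=H(I^j,J^{j-1})$
instead. The two agree for $n\le2$, but the latter does not give the Busemann
law in general. Take Bernoulli weights and $U=H$, and consider the event
$\{J^1_0=1,J^3_0=0,J^3_1=1\}$. By the case $n=2$, its probability should be
$(\rho_1-\rho_3)\rho_1\rho_3$. Under the latter recursion, splitting on $J^2_0$
and using Burke's theorem gives
\[
  (\rho_2-\rho_3)\rho_2\rho_3+(\rho_1-\rho_2)\rho_1\rho_3(1+\rho_2-\rho_3),
\]
which is smaller by $\rho_3(1-\rho_1)(\rho_1-\rho_2)(\rho_2-\rho_3)$.
\end{remark}

\subsection{Outline for the remainder of the paper}

Section~\ref{sec:Single} concerns one direction at a time, and adapts standard
arguments to construct the Busemann function and its reverse weights.
Section~\ref{sec:Multi} proves \eqref{eq:Main} and deduces both theorems.

\section{Busemann functions in a single direction}\label{sec:Single}

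Call $g:\Z^2\to\R$ a \emph{solution} for the weights $W$ if
\begin{equation}\label{eq:Forward}
  g(x)=\bigl(g(x-e_1)+W(x)\bigr)\wedge g(x-e_2)\qquad\text{for all }x.
\end{equation}
A solution satisfies
\begin{equation}\label{eq:Dominated}
  g(x)-g(y)\le L(y,x)\qquad\text{for all }y\le x.
\end{equation}
Starting from $x$ and always stepping to a neighbour which attains the minimum
in \eqref{eq:Forward} produces an infinite down-left path, a
\emph{$g$-geodesic}. Equality holds in \eqref{eq:Dominated} for every $y$ on
this path. We say that $g$ has \emph{slope} $r$ if
\[
  g(x)=\Lambda_r(x)+o(|x|)\quad\text{as }|x|\to\infty,
  \qquad\text{where }\Lambda_r(x)=m_H(r)x_1-m_V(r)x_2.
\]

\subsection{Reversibility and reverse weights}

The form of the weights enters through one computation.

\begin{lemma}\label{lem:Burke}
Let $r\in(0,1)$, and let $Y\sim\lambda_A^r$ and $\omega\sim\lambda$ be
independent. Then $Y\wedge\omega$ and $(Y-\omega)^+$ are independent, with laws
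$\lambda_H^r$ and $\lambda_V^r$. In particular,
$\lambda_A^r=\lambda_H^r*\lambda_V^r$.
\end{lemma}

\begin{proof}
Let $t\in\K$. Then $\PP(Y\wedge\omega>t)=(pr/M)(wz)^t$, so
$Y\wedge\omega\sim\lambda_H^r$. Lack of memory gives
$\E[z^\omega;\omega>t]=pr(wz)^t$, and hence
$\lambda_H^r(ds)=M^{-1}z^s\lambda(ds)$. Therefore
\[
  \PP\bigl(Y\wedge\omega\in ds,\ (Y-\omega)^+>t\bigr)
  =\lambda(ds)\,\frac rM z^{s+t}=\lambda_H^r(ds)\cdot rz^t.\qedhere
\]
\end{proof}

Let $D_U=\{x:x\le ke_U\text{ for some }k\in\Z\}$ be the half-plane behind the
line $\Z e_U$. Set $\delta_H=e_2$ and $\delta_A=\delta_V=0$. The corners of a
unit square will always be labelled
\begin{equation}\label{eq:Square}
  a=d-e_1,\qquad b=d-e_1-e_2,\qquad c=d-e_2,
\end{equation}
where $d$ is the top-right corner.

\begin{proposition}\label{prop:Stationary}
For each $r\in(0,1)$ there is a random triple $(h,W,W^*)$, with $h(0)=0$, such
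that:
\begin{enumerate}
  \item each of $W$ and $W^*$ is an i.i.d.\ field with marginal $\lambda$;
  \item almost surely, $h$ is a solution for $W$ and satisfies
  \begin{equation}\label{eq:Backward}
    h(x)=\bigl(h(x+e_1)-W^*(x+e_1)\bigr)\vee h(x+e_2)\qquad\text{for all }x;
  \end{equation}
  \item for each $U$, the sequence $\nabla_Uh$ is i.i.d.\ with marginal
  $\lambda_U^r$, and is independent of the restriction of $W^*$ to
  $D_U-\delta_U$;
  \item $\E h(x)=\Lambda_r(x)$, and almost surely $h$ has slope $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take independent $Y\sim\lambda_A^r$ and $\omega,\omega^*\sim\lambda$. By
Lemma~\ref{lem:Burke}, both
\[
  T=\bigl(Y\wedge\omega^*,(Y-\omega^*)^+,\omega\bigr)
  \qquad\text{and}\qquad
  T'=\bigl(Y\wedge\omega,(Y-\omega)^+,\omega^*\bigr)
\]
have law $\lambda_H^r\otimes\lambda_V^r\otimes\lambda$. Attach to the square
\eqref{eq:Square} the variables $W(d)$ and $W^*(c)$. To \emph{fill} the square
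is to sample
\[
  T'=\bigl(h(d)-h(a),\,h(c)-h(d),\,W^*(c)\bigr)
  \quad\text{given}\quad
  T=\bigl(h(c)-h(b),\,h(b)-h(a),\,W(d)\bigr)
\]
from the conditional law of $T'$ given $T$. In each triple the first two entries
add up to $Y=h(c)-h(a)$, so this defines $h(d)$ consistently. Moreover,
\[
  h(d)=h(a)+\bigl(Y\wedge W(d)\bigr),\qquad
  h(b)=h(c)-\bigl(Y\wedge W^*(c)\bigr).
\]
These are \eqref{eq:Forward} at $d$ and \eqref{eq:Backward} at $b$.

Fix a finite box. Choose independently the downward increments of $h$ on its
left side with law $\lambda_V^r$, the rightward increments on its bottom side
with law $\lambda_H^r$, and the weights $W$ of its squares with law $\lambda$.
Fill the squares starting from the bottom left. Each square uses its own
independent source of randomness, so the order does not affect the result. Every
down-right path from the top-left to the bottom-right corner has the following
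property.
\begin{quote}
$(*)$ The increments of $h$ along the path, the $W$ of the squares to its
north-east, and the $W^*$ of the squares to its south-west are all independent.
Horizontal increments have law $\lambda_H^r$, vertical increments have law
$\lambda_V^r$, and the weights have law $\lambda$.
\end{quote}
Indeed, $(*)$ holds for the path along the left and bottom sides. Moving the
path across one square replaces $T$ by $T'$ and changes no other variable in the
list.

Applying $(*)$ to a path containing the left and bottom sides of a smaller box
shows that the variables of the smaller box are produced by the same recipe. The
laws for different boxes are thus consistent, and Kolmogorov's theorem extends
them to $\Z^2$. We have already checked (ii), and the two extreme paths in $(*)$
give (i).

For (iii) with $U=H$ or $V$, apply $(*)$ to paths which follow the axis across
large boxes. For $U=A$, use the staircase $ke_A\to ke_A+e_1\to(k+1)e_A$ and add
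its increments in pairs. In each case the squares to the south-west are those
with $c\in D_U-\delta_U$.

Finally, $h(x_1,0)$ and $h(x)-h(x_1,0)$ are sums of $|x_1|$ and $|x_2|$ i.i.d.\
variables with exponential tails, and $\E h(x)=\Lambda_r(x)$. By Chernoff's
bound, $\PP(|h(x)-\Lambda_r(x)|>\epsilon|x|)$ decays exponentially in $|x|$ for
each $\epsilon>0$. The Borel--Cantelli lemma gives (iv).
\end{proof}

\subsection{Existence and uniqueness of the limits}

Put $\sigma=m_H'/m_V'$. By \eqref{eq:Derivs}, this is a positive rational
function on $(0,1)$ which tends to zero as $r\to1$.

\begin{lemma}\label{lem:Direction}
For almost every $W$, the following holds for all $r\in(0,1)$ and all solutions
$g$ of slope $r$: every $g$-geodesic has asymptotic direction proportional to
$-(1,\sigma(r))$. Moreover, $\sigma$ is strictly decreasing.
\end{lemma}

\begin{proof}
For fixed $s\in(0,1)$ and $x\in\Z^2$, Proposition~\ref{prop:Stationary} and
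\eqref{eq:Dominated} show that almost surely
\[
  L(y,x)\ge\Lambda_s(-y)-o(|y|)\qquad\text{as }|y|\to\infty\text{ with }y\le x.
\]
This is a property of $W$ alone. Suppose it holds for all $x$ and all rational
$s$. Along a $g$-geodesic from $x$ we have
$L(y,x)=g(x)-g(y)=\Lambda_r(-y)+o(|y|)$. Any limit point $\zeta$ of $-y/|y|$
therefore satisfies $\Lambda_r(\zeta)\ge\Lambda_s(\zeta)$ for all rational $s$,
and so for all $s\in(0,1)$. Differentiating at $s=r$ gives
$m_H'(r)\,\zeta\cdot e_1=m_V'(r)\,\zeta\cdot e_2$, which is the first claim.

For each $r$, a solution of slope $r$ exists by
Proposition~\ref{prop:Stationary}. So we have also shown that
$\Lambda_r(1,\sigma(r))\ge\Lambda_s(1,\sigma(r))$ for all $r,s$. Adding the same
inequality with $r$ and $s$ exchanged gives
\[
  \bigl(\sigma(r)-\sigma(s)\bigr)\bigl(m_V(s)-m_V(r)\bigr)\ge0.
\]
Thus $\sigma$ is non-increasing. Being rational and non-constant, it is strictly
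decreasing.
\end{proof}

For $\xi\in\mathscr U$, let $r(\xi)$ be the root in $(0,1)$ of
$\sigma(r)=(\xi\cdot e_2)/(\xi\cdot e_1)$. If there is no root, put $r(\xi)=0$;
these directions form the flat cone. The function $r(\xi)$ is non-decreasing, is
strictly increasing where it is positive, and takes every value in $(0,1)$.

\begin{proposition}\label{prop:Limits}
Fix $\xi\in\mathscr U$ and let $r=r(\xi)$. For almost every $W$, the limits
\eqref{eq:Buse} exist for all $x,y$. If $r=0$, they vanish. If $r>0$, then
$B^\xi_W=B^\xi(0,\cdot)$ is a solution of slope $r$, and every solution of slope
$r$ differs from it by a constant. In both cases,
$\E B^\xi(x,y)=\Lambda_r(y-x)$.
\end{proposition}

\begin{proof}
For existence and the mean it suffices, by additivity, to take $x\preceq y$. Let
$\underline B$ and $\overline B$ be the lower and upper limits in
\eqref{eq:Buse}. They are functions of $W$, so their means can be estimated in
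any coupling. We have $\underline B\ge0$, since a path to $y$ can be followed to
the column of $x$ and then continued up to $x$ at no cost.

Let $h$ be given by Proposition~\ref{prop:Stationary} with a parameter
$s\in(r,1)$. Then $\sigma(s)<(\xi\cdot e_2)/(\xi\cdot e_1)$. By
Lemma~\ref{lem:Direction}, as $v\to-\xi\cdot\infty$ an $h$-geodesic from $y$
eventually meets the column of $v$ above $v$. Since $x\preceq y$, it must then
share a vertex $o$ with a minimising path from $v$ to $x$. Hence
\[
  L(v,y)-L(v,x)\le L(o,y)-L(o,x)\le h(y)-h(x).
\]
It follows that $\E\overline B\le\Lambda_s(y-x)$.

If instead $s\in(0,r)$, an $h$-geodesic from $x$ eventually passes below $v$. It
shares a vertex $o$ with a minimising path from $v$ to $y$, and both
inequalities in the display are reversed. So $\E\underline B\ge\Lambda_s(y-x)$.
Letting $s\to r$, and using $\underline B\ge0$ when $r=0$, we find
\[
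  \Lambda_r(y-x)\le\E\underline B\le\E\overline B\le\Lambda_r(y-x).
\]
The limit therefore exists almost surely, has the stated mean, and vanishes if
$r=0$.

Suppose $r>0$, let $g$ be any solution of slope $r$, and let $x,y$ be arbitrary.
Send $v$ to infinity along a $g$-geodesic from $x$. Then $v\to-\xi\cdot\infty$
by Lemma~\ref{lem:Direction}, and \eqref{eq:Dominated} gives
\[
  g(y)-g(x)\le L(v,y)-L(v,x)\longrightarrow B^\xi(x,y).
\]
Exchanging $x$ and $y$ shows that $g(y)-g(x)=B^\xi(x,y)$. In particular,
$B^\xi_W$ equals the function $h$ of Proposition~\ref{prop:Stationary} with
parameter $r$, so it is itself a solution of slope $r$.
\end{proof}

\section{The multi-line distribution}\label{sec:Multi}

\subsection{A minimum over a quadrant}

The main step is deterministic.

\begin{lemma}\label{lem:Quadrant}
Let $0<s<r<1$. Let $h$ be a solution for $W$ of slope $r$ which satisfies
\eqref{eq:Backward}, and let $u$ be a solution for $W^*$ of slope $s$. Then
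\[
  g(x)=h(x)+\min_{y\preceq x}\bigl(u(y)-h(y)\bigr)
\]
is a solution for $W$ of slope $s$. Moreover, for each $U\in\{H,A,V\}$,
\begin{equation}\label{eq:Queue}
  \nabla_Ug=H\bigl(\nabla_U[u(\cdot-\delta_U)],\nabla_Uh\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=u-h$, $Q_x=\{y:y\preceq x\}$ and $f(x)=\inf_{Q_x}\phi$, so that
$g=h+f$.

\emph{The slope.} Let $\psi=\Lambda_s-\Lambda_r$. Since $m_H$ and $m_V$ are
strictly increasing, there is $\kappa>0$ with $\psi(y)\ge\psi(x)+\kappa|y-x|$
whenever $y\preceq x$. For $0<\epsilon<\kappa$, choose $C$ such that
$|\phi(y)-\psi(y)|\le\epsilon|y|+C$ for all $y$. Then
\[
  \phi(y)\ge\psi(x)-\epsilon|x|-C+(\kappa-\epsilon)|y-x|
  \qquad\text{for }y\in Q_x.
\]
So $\phi\to+\infty$ in $Q_x$, and the infimum is attained. As also $f\le\phi$,
we get $f(x)=\psi(x)+o(|x|)$. Thus $g$ has slope $s$.

\emph{Reduction to half-lines.} Give the edges their weights in the environment
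$W^*$. Along each upward or rightward edge, the increments of $u$ and of $h$ are
both at most the weight. By \eqref{eq:Forward}, $u$ has equality on some edge
entering any given vertex. By \eqref{eq:Backward}, $h$ has equality on some edge
leaving it. Therefore
\[
  \phi(y)\ge\phi(y-e_1)\wedge\phi(y-e_2),\qquad
  \phi(y)\ge\phi(y+e_1)\wedge\phi(y+e_2)
  \qquad\text{for all }y.
\]
A minimiser of $\phi$ in $Q_x$ thus lies on a bi-infinite up-right path on which
$\phi\le f(x)$. Since $\phi\to+\infty$ in $Q_x$, this path has only finitely
many vertices there. It must enter $Q_x$ through the bottom side and leave
through the right side, and in between it visits the antidiagonal through $x$.
Hence, for each $U$,
\begin{equation}\label{eq:HalfLine}
  f(x)=\min_{j\ge0}\phi(x-je_U),
  \qquad\text{and so}\qquad f(x)=f(x-e_U)\wedge\phi(x).
\end{equation}

\emph{The recursion.} Consider the square \eqref{eq:Square}. By
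\eqref{eq:HalfLine} with $U=A$ and with $U=H$,
\[
  g(c)=\bigl(h(c)+f(a)\bigr)\wedge u(c),\qquad
  g(d)=\bigl(h(d)+f(a)\bigr)\wedge u(d).
\]
Here $u(d)=(u(a)+W^*(d))\wedge u(c)$. The first of these two terms can be
dropped, because $u(a)+W^*(d)\ge f(a)+h(a)+W^*(d)\ge f(a)+h(d)$. So
\begin{equation}\label{eq:gd}
  g(d)=\bigl(h(d)+f(a)\bigr)\wedge u(c).
\end{equation}
Substituting $h(d)=(h(a)+W(d))\wedge h(c)$ gives $g(d)=(g(a)+W(d))\wedge g(c)$.
Thus $g$ is a solution for $W$.

\emph{The store.} Equation \eqref{eq:gd} says that
$f(d)=f(d-e_1)\wedge(u(d-e_2)-h(d))$. We iterate this, noting that
$f(d-je_1)\to+\infty$ as $j\to\infty$. The result is the case $U=H$ of
\[
  g(ke_U)=h(ke_U)+\min_{l\le k}\bigl(u(le_U-\delta_U)-h(le_U)\bigr).
\]
The cases $U=A,V$ are contained in \eqref{eq:HalfLine}. Comparison with
\eqref{eq:H} gives \eqref{eq:Queue}.
\end{proof}

\subsection{The distribution of the Busemann process}

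\begin{proof}[Proof of Theorem~\ref{thm:Buse}]
By Proposition~\ref{prop:Limits}, the limits exist and $\rho_j=m_U(r_j)$, where
$r_j=r(\xi_j)$. If $r_j=0$, then $B^{\xi_j}$ vanishes, and so does $J^j$ because
$H(0,S)=0$. Such indices come last and may be discarded. So assume
$r_1>\dots>r_n>0$.

Take $(h,W,W^*)$ from Proposition~\ref{prop:Stationary} with parameter $r_1$.
Then $B^{\xi_1}_W=h$ by Proposition~\ref{prop:Limits}, and $I^1=\nabla_Uh$ has
law $\nu_U^{\rho_1}$. This proves the case $n=1$, and we proceed by induction.

Since $W^*$ has the same law as $W$, for $j\ge2$ the function
$u^j=B^{\xi_j}_{W^*}$ is almost surely a solution for $W^*$ of slope $r_j$.
Lemma~\ref{lem:Quadrant} turns it into a solution for $W$ of slope $r_j$. By
Proposition~\ref{prop:Limits}, this solution is $B^{\xi_j}_W$ up to a constant.
This proves \eqref{eq:Main}, and \eqref{eq:Queue} becomes
\[
  \nabla_UB^{\xi_j}_W=H(K^j,I^1),\qquad
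  \text{where }K^j=\nabla_U[u^j(\cdot-\delta_U)].
\]
By the induction hypothesis and translation invariance, $(K^2,\dots,K^n)$ has
law $\mu_U^{(\rho_2,\dots,\rho_n)}$. By \eqref{eq:Buse}, it is a function of the
restriction of $W^*$ to $D_U-\delta_U$. It is therefore independent of $I^1$, by
Proposition~\ref{prop:Stationary}(iii). The definition \eqref{eq:Tandem} now
gives
\[
  \bigl(I^1,H(K^2,I^1),\dots,H(K^n,I^1)\bigr)\sim\mu_U^\rho.\qedhere
\]
\end{proof}

\subsection{Multi-class fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:Fixed}]
Choose $\xi_1>\dots>\xi_n$ with $m_U(r(\xi_j))=\rho_j$. By
Theorem~\ref{thm:Buse} we may take $J^j=\nabla_UB^{\xi_j}_W$, and the case $n=1$
of that theorem gives (i). For (ii), note that $H(I^{j+1},I^j)\le I^j$, and that
the remaining stores in \eqref{eq:Tandem} are monotone in their inputs.

For (iii), take $S_k=W(ke_U+e_1+\delta_U)$. These weights sit outside $D_U$, so
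$S$ is independent of $(J^1,\dots,J^n)$. Put $t_H=e_2$ and $t_A=t_V=e_1$. For
$g=B^{\xi_j}_W$, let $\eta_k=g(ke_U)$ and $\eta'_k=g(ke_U+t_U)$. For $U=H,A,V$
respectively, \eqref{eq:Forward} reads
\[
  \eta'_{k+1}=(\eta'_k+S_k)\wedge\eta_{k+1},\qquad
  \eta'_k=(\eta_k+S_k)\wedge\eta_{k+1},\qquad
  \eta'_k=(\eta_k+S_k)\wedge\eta'_{k+1}.
\]
The second relation is the definition of $A$. Iterating the first and third
bounds $\eta'_k$ above by the expressions for $H$ and $V$ in \eqref{eq:H} and
\eqref{eq:AV}. These bounds are attained, since by Lemma~\ref{lem:Direction} a
$g$-geodesic cannot stay forever on a horizontal or vertical line. Hence, for
every $j$,
\[
  U(J^j,S)=\nabla_U\bigl[B^{\xi_j}_W(\cdot+t_U)\bigr].
\]
By the translation invariance of $W$, these sequences have joint law
$\mu_U^\rho$.
\end{proof}

\end{document}
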